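\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\complex}{\mathbb{C}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\h}{\widehat}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Extending isotopies of arbitrary plane compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact subset of the plane and $h$ an isotopy of $X$ starting at the identity. We show that $h$ extends to an isotopy of the plane if and only if small crosscuts of $X$ can be carried along by $h$ and kept small. This was previously known for uniformly perfect compacta. We then determine all plane compacta for which every isotopy extends: the only obstructions are two kinds of chains of small disks whose boundaries miss the compactum. The proof pulls crosscuts tight in the universal cover of their complementary domain, with an estimate that does not depend on the boundary of that domain.
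\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Oversteegen and Tymchatyn \cite{OT} proved that every isotopy of a plane continuum, starting at the identity, is the restriction of an isotopy of the whole plane. This is a topological counterpart of S{\l}odkowski's extension theorem for holomorphic motions \cite{Slodkowski}. Unlike that theorem, it needs a hypothesis on the moving set: Fabel \cite{Fabel} constructed an isotopy of a convergent sequence which does not extend.

The strongest results we know of for disconnected sets are due to Hoehn, Oversteegen and Tymchatyn \cite{HOT-ext}. They characterized the extendable isotopies when the moving compactum is uniformly perfect, and deduced that every isotopy extends if the diameters of the components are bounded away from zero. This leaves two questions. Which isotopies of a general plane compactum extend? For which compacta do all isotopies extend? We answer the first in Theorem~\ref{thm:main1} and the second in Theorem~\ref{thm:main2}.

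We use the following terminology. A \emph{compactum} is a compact subset of $\complex$. An \emph{isotopy} of a compactum $X$ is a continuous map $h: X \times [0,1] \to \complex$ such that each $h_t = h(\cdot,t)$ is injective and $h_0 = \id$. We write $X_t = h_t(X)$. The isotopy \emph{extends} if there is a continuous family of homeomorphisms $H_t$ of $\complex$ with $H_0 = \id$ and $H_t|_X = h_t$.

A path $\gamma: [0,1] \to \complex$ is \emph{admissible} for $X$ if its endpoints are distinct points of $X$ and $\gamma((0,1)) \cap X = \emptyset$. A \emph{crosscut} of $X$ is an injective admissible path. Two admissible paths are \emph{homotopic} if they are joined by a homotopy of admissible paths with fixed endpoints.

\subsection{Small crosscuts}

\begin{defn*}
Let $h$ be an isotopy of $X$.
\begin{itemize}
\item A \emph{continuation} of a crosscut $\gamma$ is a homotopy $\gamma_t$, $t \in [0,1]$, such that $\gamma_0 = \gamma$ and each $\gamma_t$ is an admissible path for $X_t$ from $h_t(\gamma(0))$ to $h_t(\gamma(1))$. The paths $\gamma_t$ need not be injective.
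\item We call $h$ \emph{$\eps$-tame} if there is $\delta > 0$ such that each crosscut of diameter less than $\delta$ has a continuation with $\diam \gamma_t < \eps$ for all $t$.
\end{itemize}
\end{defn*}

The criterion of \cite{HOT-ext} is that $h$ be $\eps$-tame for every $\eps$. It can also be expressed through shortest paths. Hoehn, Oversteegen and Tymchatyn showed in \cite{HOT-short} that each admissible path $\gamma$ determines a unique efficient, or \emph{shortest}, path. This path may touch the compactum, but it is the last stage of a homotopy from $\gamma$ whose earlier stages are admissible. It is a uniform limit of paths obtained from $\gamma$ by replacing subpaths with chords, so it lies in the convex hull of $\gamma$.

Our first theorem is proved in Section~\ref{sec:proof1}.

\begin{thm}
\label{thm:main1}
For an isotopy $h$ of an arbitrary compactum $X \subset \complex$, the following are equivalent:
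\begin{enumerate}
\item $h$ extends;
\item $h$ is $\eps$-tame for every $\eps > 0$;
\item for every $\eps > 0$ there is $\delta > 0$ such that each straight crosscut of length less than $\delta$ has a continuation $\gamma_t$ whose shortest paths all have diameter less than $\eps$.
\end{enumerate}
\end{thm}

The proof rests on the idea of \cite{HOT-short} that a path in a domain with arbitrary boundary should be pulled tight in the analytic universal cover, where its homotopy class is recorded by two points of the unit circle. Euclidean shortest paths may run into $X_t$ and into each other, so we pull tight in the hyperbolic metric instead. Hyperbolic geodesics are also used in \cite{OT} and \cite{HOT-ext}. The new point is that their size and their dependence on the data can be controlled with no assumption on the boundary (Proposition~\ref{prop:geodesic}). In particular we may approximate $X$ by finite sets, for which every isotopy extends. This shows that the tightened crosscuts stay disjoint, and reduces the problem to compacta with finitely many components, where \cite{HOT-ext} applies.

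\subsection{Chains of islands}

\begin{defn*}
An \emph{island} of $X$ is a closed topological disk $E$ with $\partial E \cap X = \emptyset$. Two islands $E,E'$ \emph{overlap} if each of the sets $E \cap E'$, $E \sm E'$ and $E' \sm E$ contains a point of $X$. A \emph{chain} is a finite or infinite sequence of islands in which consecutive members overlap.
\end{defn*}

Our second theorem is proved in Section~\ref{sec:proof2}.

\begin{thm}
\label{thm:main2}
Every isotopy of a compactum $X \subset \complex$ extends if and only if both of the following hold:
\begin{enumerate}
\item[(a)] for every $\eps > 0$ there is $\delta > 0$ such that the union of any finite chain of islands of diameter less than $\delta$ has diameter less than $\eps$;
\item[(b)] there is no infinite chain of islands whose diameters tend to $0$.
\end{enumerate}
\end{thm}

If the diameters of the components are bounded away from zero, then small islands miss $X$, and both conditions hold. Fabel's set $S = \{0,1,\frac12,\frac13,\ldots\}$ satisfies (a) but not (b).

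For further examples, start with $S \times [0,1]$ and add points in the rectangles between neighboring segments. If we add the center of each rectangle, then a small island contains at most one point of the set. Thus every isotopy extends, although there are infinitely many isolated points. If instead we add $n$ equally spaced points along the middle third of the vertical midline of the $n$-th rectangle, then (b) holds and (a) fails. Hence neither condition implies the other.

\section{Preliminaries on covering maps and geodesics}
\label{sec:prelim}

Let $\disk$ be the open unit disk with its hyperbolic metric. For a bounded domain $\Omega$ and a point $z \in \Omega$, the \emph{normalized covering} of $(\Omega,z)$ is the analytic covering map $\varphi: \disk \to \Omega$ with $\varphi(0) = z$ and $\varphi'(0) > 0$. We quote two results on these maps.

\begin{thm}[{\cite[Section 2]{HOT-short}}]
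\label{thm:lift}
Let $\varphi: \disk \to \Omega$ be an analytic covering of a bounded domain, and let $\gamma$ be a path with endpoints in $\partial\Omega$ and $\gamma((0,1)) \subset \Omega$. Every lift of $\gamma|_{(0,1)}$ extends to a path $\h\gamma$ in $\overline{\disk}$ with endpoints in $\partial\disk$, and the radial limits of $\varphi$ at these endpoints are $\gamma(0)$ and $\gamma(1)$. A homotopy of such paths with fixed endpoints lifts to a homotopy with fixed endpoints.
\end{thm}

\begin{thm}[Hejhal \cite{Hejhal}]
\label{thm:Hejhal}
Let $\Omega_n$ and $\Omega$ be domains in a fixed disk, and let $z_n \in \Omega_n$ converge to $z \in \Omega$. Suppose that each compact subset of $\Omega$ lies in $\Omega_n$ for all large $n$, and that each point of $\partial\Omega$ is the limit of a sequence of points $w_n \notin \Omega_n$. Then the normalized coverings of $(\Omega_n,z_n)$ converge locally uniformly to that of $(\Omega,z)$.
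\end{thm}

For the rest of this section fix an open round disk $\Delta$ of diameter $d$, and put
\[ \omega(\eps) = d^{3/4} \eps^{1/4} .\]
The next lemma uses the reflection argument familiar from the classical proofs of Lindel\"of's theorem and Koebe's lemma.

\begin{lem}
\label{lem:reflection}
Let $\varphi: \disk \to \Delta$ be analytic and let $x \in \Delta$. Let $L,L'$ be complete hyperbolic geodesics meeting at a right angle at $\zeta$. Let $\sigma$ be a path in $\overline{\disk}$, with $\sigma((0,1)) \subset \disk$, which meets the closures of both $L$ and $L'$. If $|\varphi - x| \leq \eps$ on $\sigma \cap \disk$, then $|\varphi(\zeta) - x| \leq \omega(\eps)$.
\end{lem}

\begin{proof}
After an automorphism of $\disk$, we have $\zeta = 0$ and $L,L'$ lie on the coordinate axes. Put $f = \varphi - x$ and
\[ \Psi(z) = f(z)\, f(-z)\, \overline{f(\bar z)}\; \overline{f(-\bar z)} .\]
Then $\Psi$ is bounded and analytic, $|\Psi| \leq d^3 |f|$, and $|\Psi|$ is invariant under reflection in either axis.

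Take a subpath of $\sigma$ from one axis to the other, and fold it into the first quadrant by the map $a + ib \mapsto |a| + i|b|$. The folded path and its three reflections form a loop, and $|\Psi| \leq d^3\eps$ at all points of this loop except for finitely many points of $\partial\disk$. Either the loop passes through $0$, or it winds once around $0$. In the second case, apply the maximum principle for bounded functions, which allows finitely many exceptional boundary points, to the complementary domain of the loop containing $0$. In both cases $|f(0)|^4 = |\Psi(0)| \leq d^3\eps$.
\end{proof}

Let $K \subset \Delta$ be compact, and let $\gamma$ be a path in $\Delta$ from $p$ to $q$ which is admissible for $K$. Let $\Omega$ be the component of $\Delta \sm K$ containing $\gamma((0,1))$, let $\varphi$ be the normalized covering of $(\Omega,\gamma(\frac12))$, and let $\h\gamma$ be the lift with $\h\gamma(\frac12) = 0$. Its endpoints $\h p,\h q$ are distinct by Theorem~\ref{thm:lift}. Let $\h g: \mathbb{R} \to \disk$ be the unit speed geodesic from $\h p$ to $\h q$ which is closest to $0$ at the parameter $0$.

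\begin{defn*}
The \emph{geodesic of $(K,\gamma)$} is the map $g: [-\infty,\infty] \to \Delta$ given by $g = \varphi \circ \h g$ on $\mathbb{R}$, $g(-\infty) = p$ and $g(\infty) = q$.
\end{defn*}

By Theorem~\ref{thm:lift}, admissible paths which are homotopic within $\Delta$ have the same geodesic, up to a translation of the parameter.

\begin{prop}
\label{prop:geodesic}
Let $g$ be the geodesic of $(K,\gamma)$.
\begin{enumerate}
\item The map $g$ is continuous, and $|g - p| \leq \omega(\diam\gamma)$.
\item Let compact sets $K_n \subset \Delta$ converge to $K$ in the Hausdorff metric, and let paths $\gamma_n$ in $\Delta$, admissible for $K_n$, converge uniformly to $\gamma$. Then the geodesics $g_n$ of $(K_n,\gamma_n)$ converge to $g$ uniformly on $[-\infty,\infty]$.
\end{enumerate}
\end{prop}

\begin{proof}
The path $\h\gamma$ meets every geodesic perpendicular to $\h g$, and it ends on the closure of $\h g$. So Lemma~\ref{lem:reflection} gives the bound in (1).

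Next let $0 < s < 1$, and let $R(s)$ be the hyperbolic distance from $0$ to $\h\gamma(s)$. Orthogonal projection onto $\h g$ does not increase distances, and it sends $0$ to $\h g(0)$. Hence for $u > R(s)$ the path $\h\gamma|_{[s,1]}$ crosses the perpendicular through $\h g(u)$. By Lemma~\ref{lem:reflection},
\begin{equation}
\label{eq:tail}
|g(u) - q| \leq \omega\bigl(\diam \gamma([s,1])\bigr) \qquad \text{for all } u > R(s).
\end{equation}
The same holds at the other end. Therefore $g$ is continuous.

For (2), mark the objects associated with $(K_n,\gamma_n)$ by the index $n$. A compact connected subset of $\Omega$ containing a neighborhood of $\gamma(\frac12)$ lies in $\Omega_n$ for large $n$, and $\partial\Omega \subset K \cup \partial\Delta$. Thus Theorem~\ref{thm:Hejhal} applies, and $\varphi_n \to \varphi$ locally uniformly. The local inverses converge as well, so $\h\gamma_n \to \h\gamma$ uniformly on compact subsets of $(0,1)$.

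We claim that $\h q_n \to \h q$. If not, pass to a subsequence with $\h q_n \to \alpha \neq \h q$. Choose $s_n \to 1$ so slowly that $\h\gamma_n(s_n) \to \h q$. Lemma~\ref{lem:reflection}, applied to $\h\gamma_n|_{[s_n,1]}$, shows that
\[ |\varphi_n - q_n| \leq \omega\bigl(\diam\gamma_n([s_n,1])\bigr) \]
on the geodesic ray from $\h\gamma_n(s_n)$ to $\h q_n$. The right side tends to $0$, and the rays converge to the complete geodesic from $\h q$ to $\alpha$. So $\varphi$ is constant on that geodesic, which is impossible. This proves the claim, and similarly $\h p_n \to \h p$.

It follows that $g_n \to g$ uniformly on compact subsets of $\mathbb{R}$. For fixed $s$ the numbers $R_n(s)$ are bounded, and $\sup_n \diam\gamma_n([s,1]) \to 0$ as $s \to 1$. Hence \eqref{eq:tail} and its analogue at $-\infty$ make the convergence uniform on $[-\infty,\infty]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}
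\label{sec:proof1}

If $H$ extends $h$, then $H_t \circ \gamma$ is a continuation of any crosscut $\gamma$. So (1) implies (2) by uniform continuity of $H$ on compact sets. Since a shortest path lies in the convex hull of the original path, (2) implies (3).

To prove that (3) implies (1), we will extend $h$ to a compactum with finitely many components and then use the following result.

\begin{thm}[\cite{HOT-ext}]
\label{thm:large}
If the diameters of the components of a compactum are bounded away from zero, then each of its isotopies extends.
\end{thm}

We also use the standard fact that an isotopy of a finite set, moving within an open set $W$, has an extension with compact support in $W$.

For $\delta > 0$ let $X^\delta$ denote the union of the components of $X$ of diameter at least $\delta$. This set is compact, because a Hausdorff limit of continua is a continuum.

\begin{cor}
\label{cor:large}
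If $X \sm X^\delta$ consists of finitely many components of $X$ for some $\delta > 0$, then every isotopy $h$ of $X$ extends.
\end{cor}

\begin{proof}
The union $Z$ of the non-degenerate components is compact, and $h|_Z$ has an extension $H$ by Theorem~\ref{thm:large}. The maps $H_t^{-1} h_t$ move the finite set $X \sm Z$ within $\complex \sm Z$. If $G$ extends this motion with compact support in $\complex \sm Z$, then $H_t G_t$ extends $h$.
\end{proof}

\subsection{Connecting the compactum by segments}

A family of sets is \emph{null} if for each $\eps > 0$ only finitely many of its members have diameter at least $\eps$. The following construction is the usual one for Euclidean minimal spanning trees.

\begin{lem}
\label{lem:segments}
For every $\delta > 0$ there is a null family of straight crosscuts of $X$, of length less than $\delta$ and with pairwise disjoint interiors, whose union with $X$ is a compactum $Y$ with finitely many components.
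\end{lem}

\begin{proof}
Say that two points of $X$ are in the same \emph{$n$-class} if they are joined by a finite sequence in $X$ with steps shorter than $2^{-n}\delta$. For each $n \geq 0$ there are finitely many $n$-classes, and they are compact. For each $n$, each $n$-class $A$, and each partition of $A$ into two non-empty unions of $(n+1)$-classes, choose a shortest segment joining the two parts. Its length is less than $2^{-n}\delta$. The chosen segments form a null family, so $Y$ is compact.

Let $[x,y]$ be such a segment. The closed round disk with diameter $[x,y]$ contains no further point of $X$. Indeed, such a point would be at distance less than $|x-y|$ from both $x$ and $y$, so it would lie in $A$ and give a shorter segment between the two parts. In particular $[x,y]$ is a crosscut. If the interiors of two distinct segments met, the segments would be the diagonals of a convex quadrilateral. One of its angles is at least $\pi/2$, and that vertex lies in the disk spanned by the opposite diagonal, a contradiction.

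Let $O$ be an open and closed subset of $Y$. Then $O \cap X$ is a union of $n$-classes for large $n$. If it is a union of $(n+1)$-classes, then it is a union of $n$-classes, since otherwise a chosen segment would join $O$ to $Y \sm O$. So it is a union of $0$-classes. As $O$ is determined by $O \cap X$, there are only finitely many such sets $O$. Hence $Y$ has finitely many components.
\end{proof}

\subsection{Moving the segments}

Assume (3), and take the number $\delta$ corresponding to $\eps = 1$. Let $\gamma^1,\gamma^2,\ldots$ be the distinct segments given by Lemma~\ref{lem:segments}. By (3) we can choose continuations $\gamma^i_t$ and numbers $\eps_i \leq 1$, tending to $0$ if the family is infinite, such that the shortest path of each $\gamma^i_t$ has diameter less than $\eps_i$. Stopping the homotopy to the shortest path slightly early, we see that $\gamma^i_t$ is homotopic to an admissible path of diameter less than $\eps_i$.

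Choose an open round disk $\Delta$ and a homeomorphism $\complex \to \Delta$ which is the identity on the $1$-neighborhood of $\bigcup_t X_t$. Composing with it, we may assume that all these paths and homotopies lie in $\Delta$. Let $g^i_t$ be the geodesic of $(X_t,\gamma^i_t)$. By Proposition~\ref{prop:geodesic}, the map $(u,t) \mapsto g^i_t(u)$ is continuous on $[-\infty,\infty] \times [0,1]$, and
\begin{equation}
\label{eq:null}
\diam g^i_t \leq 2\omega(\eps_i) \qquad \text{for all } t.
\end{equation}

\begin{lem}
\label{lem:disjoint}
For each $t$, the map $(i,u) \mapsto g^i_t(u)$, where $u \in \mathbb{R}$, is injective.
\end{lem}

\begin{proof}
Suppose that $g^i_t(u) = g^j_t(v)$ with $(i,u) \neq (j,v)$. We first note that the crossing is transversal. Otherwise the two geodesics agree up to an isometry of $\mathbb{R}$ taking $u$ to $v$. They then have the same endpoints, so $i = j$. Thus $g^i_t$ is invariant under a reflection or a non-trivial translation of $\mathbb{R}$. This is impossible, because it has distinct limits at $\pm\infty$.

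Let $F \subset X$ be a finite set containing the endpoints of $\gamma^i$ and $\gamma^j$, and put $F_t = h_t(F)$. If $F$ is sufficiently dense in $X$, then by Proposition~\ref{prop:geodesic}(2) the geodesics of $(F_t,\gamma^i_t)$ and $(F_t,\gamma^j_t)$ are uniformly close to $g^i_t$ and $g^j_t$. They therefore meet at parameters close to $u$ and $v$. By the argument just given, this crossing is again transversal. Hence in the universal cover of $\Delta \sm F_t$ they have lifts whose pairs of endpoints separate each other on $\partial\disk$.

Let $G$ be an extension of $h|_F$ with compact support in $\Delta$. The paths
\[ G_t \circ G_s^{-1} \circ \gamma^i_s, \qquad 0 \leq s \leq t, \]
are admissible for $F_t$, and they form a homotopy from $G_t \circ \gamma^i$ to $\gamma^i_t$. The same holds for $j$. By Theorem~\ref{thm:lift}, the crosscuts $G_t \circ \gamma^i$ and $G_t \circ \gamma^j$ have lifts with the two pairs of endpoints found above. These lifts are distinct, and they must meet in $\disk$. But the interiors of the two crosscuts are embedded arcs which are disjoint or equal, so distinct lifts cannot meet in $\disk$.
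\end{proof}

Fix an increasing homeomorphism $\tau: [0,1] \to [-\infty,\infty]$. Define $f_t: Y \to \complex$ by
\[ f_t|_X = h_t, \qquad f_t(\gamma^i(s)) = g^i_t(\tau(s)). \]
The map $(y,t) \mapsto f_t(y)$ is continuous over $X$ and over each segment. Since the segments form a null family, \eqref{eq:null} shows that it is continuous on $Y \times [0,1]$. Each $f_t$ is injective, by Lemma~\ref{lem:disjoint} and because $g^i_t(\mathbb{R})$ misses $X_t$.

Thus $f_t \circ f_0^{-1}$ is an isotopy of the compactum $f_0(Y)$ which agrees with $h$ on $X$. This compactum has finitely many components, so the isotopy extends by Corollary~\ref{cor:large}. Theorem~\ref{thm:main1} is proved.

\section{Proof of Theorem~\ref{thm:main2}}
\label{sec:proof2}

We show in Section~\ref{sec:twist} that (a) and (b) are necessary, by a generalization of Fabel's example. For sufficiency, Theorem~\ref{thm:main1} and (a) allow us to confine a failure of extension to smaller and smaller parts of $X$. These parts then yield a chain forbidden by (b).

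\subsection{Twisting along a chain}
\label{sec:twist}

Let $E$ be an island. By the Schoenflies theorem there are coordinates in which $E$ is a round disk with an outer collar missing $X$. Rotate $E$ once about its center, damping the rotation in the collar. We call this isotopy of the plane the \emph{twist of $E$}. It ends at a Dehn twist about $\partial E$ which fixes $X$ pointwise, and it moves no point of $X$ further than $\diam E$.

For a finite set $F \subset X$, let $i_F$ denote the geometric intersection number of simple closed curves in $\complex \sm F$. It does not decrease when $F$ is enlarged. Say that two simple closed curves in $\complex \sm X$ \emph{cross} if $i_F > 0$ for some $F$.

The boundaries of overlapping islands cross. To see this, let $F$ consist of three points witnessing the overlap. Homotopies in $\complex \sm F$ preserve the winding numbers about these points, whereas disjoint simple closed curves bound disks which are nested or disjoint.

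\begin{lem}
\label{lem:twist}
Let $E_1,\ldots,E_m$, $m \geq 3$, be islands whose boundaries $c_j$ and $c_l$ cross exactly when $|j-l| = 1$. Let $h$ be an isotopy of $X$ with $h_s = \id$, which during $[s,t]$ performs the twists of $E_2,\ldots,E_{m-1}$ in this order. If $H$ extends $h$, then $H_t H_s^{-1}(c_1)$ meets $c_m$.
\end{lem}

\begin{proof}
Let $\Phi_u$, $u \in [s,t]$, be the concatenation of the twists. Then $\Phi_s = \id$ and $\Phi_t = T_{m-1} \cdots T_2$, where $T_j$ is a Dehn twist about $c_j$. The homeomorphisms $\Phi_t \Phi_u^{-1} H_u H_s^{-1}$ fix $X$ pointwise. Hence $H_t H_s^{-1}(c_1)$ is homotopic to $\Phi_t(c_1)$ in $\complex \sm X$.

Choose $F$ so that $i_F(c_j,c_{j+1}) > 0$ for all $j < m$. For essential simple closed curves $b,c$ in $\complex \sm F$ one has \cite[Proposition 3.4]{FM}
\[ \bigl| i_F(T_j(b),c) - i_F(b,c_j)\, i_F(c_j,c) \bigr| \leq i_F(b,c) .\]
Put $b_1 = c_1$ and $b_j = T_j(b_{j-1})$. By induction on $j$, this inequality gives $i_F(b_j,c_{j+1}) > 0$ and $i_F(b_j,c_l) = 0$ for $l \geq j+2$. In particular $i_F(\Phi_t(c_1),c_m) > 0$.
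\end{proof}

Suppose that (a) fails. Then for some $\eps > 0$ and every $n$ there is a chain of islands of diameter less than $1/n$, two members of which are at distance at least $\eps$. Take a shortest sequence of members of the chain which leads from one of these to the other and in which consecutive boundaries cross. It satisfies the hypothesis of Lemma~\ref{lem:twist}. Let $h$ perform the corresponding twists during $[\frac{1}{n+1},\frac1n]$, and put $h_0 = \id$. On this interval $h_t$ is within $1/n$ of the identity, so $h$ is an isotopy of $X$. If $H$ extended $h$, then $H_{1/n} H_{1/(n+1)}^{-1}$ would converge to the identity uniformly on compact sets. But by Lemma~\ref{lem:twist}, each of these maps moves some point of the $1$-neighborhood of $X$ by at least $\eps$.

Suppose that (b) fails, and let $E_1,E_2,\ldots$ be a chain with diameters tending to $0$. Each boundary $c_n$ has positive distance from $X$, and all the islands meet $X$. So $c_n$ crosses only finitely many of the other boundaries. Starting from $c_1$, pass repeatedly to the last boundary which crosses the current one. After renumbering, $c_j$ and $c_l$ cross exactly when $|j-l| = 1$.

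Let $h$ perform the twist of $E_n$ during $[\frac{1}{n+1},\frac1n]$ for each $n \geq 2$, and let $h_t = \id$ for $t = 0$ and $t \geq \frac12$. Again $h$ is an isotopy. If $H$ extended $h$, then by Lemma~\ref{lem:twist} the curve $H_{1/2} H_{1/n}^{-1}(c_n)$ would meet $c_1$ for every $n \geq 3$. However, the maps $H_{1/2} H_{1/n}^{-1}$ fix $X$ and are equicontinuous on compact sets. These curves therefore lie in any given neighborhood of $X$ for large $n$, and so miss $c_1$.

This proves that (a) and (b) are necessary.

\subsection{Patching extensions}

For a compact set $Z$, possibly empty, and points $x,y \notin Z$, let $\rho_Z(x,y)$ be the infimum of the diameters of paths from $x$ to $y$ in $\complex \sm Z$. This is a metric with values in $[0,\infty]$. It is at least the Euclidean distance, and agrees with it locally.

If $Z \subset X$, a \emph{splitting of $X$ over $Z$} is a partition of $X \sm Z$ into sets $C_j$ such that the $\rho_Z$-distances between points of different parts have a positive lower bound. Each $Z \cup C_j$ is then compact, and a compact subset of $\complex \sm Z$ meets only finitely many parts.

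\begin{lem}
\label{lem:patch}
Let $\{C_j\}$ be a splitting of $X$ over $Z$. Let $h$ be an isotopy of $X$ whose restrictions to $Z$ and to each $Z \cup C_j$ extend.
\begin{enumerate}
\item If there are finitely many parts, then $h$ extends.
\item If $\sup_{j,t} \diam h_t(C_j) < \eps$, then $h$ is $\eps$-tame.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ extend $h|_Z$, and put $k_t = H_t^{-1} h_t$. The isotopy $k$ fixes $Z$, and its restriction to $Z \cup C_j$ has an extension $G^j$. Write $\rho = \rho_Z$. The \emph{track} of $x \in X \sm Z$ is the path $t \mapsto k_t(x)$. It misses $Z$, and its diameter tends to $0$ as $x$ approaches $Z$.

We claim that there is $r > 0$ such that
\begin{equation}
\label{eq:separated}
\rho(k_t(x),k_t(y)) \geq r \quad \text{for all $t$ and all $x,y$ in different parts.}
\end{equation}
Otherwise there are $x_n,y_n$ in different parts and times $t_n$ for which this distance tends to $0$. By compactness and injectivity we may assume that $x_n$ and $y_n$ have a common limit $z$. If $z \notin Z$, then $\rho(x_n,y_n) \to 0$. If $z \in Z$, then the diameters of the tracks tend to $0$, and again $\rho(x_n,y_n) \to 0$. Both cases contradict the definition of a splitting.

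Let $\gamma$ be a crosscut of $X$ of diameter less than $r$. If it meets no track, then its endpoints lie in $Z$, and the constant homotopy is a continuation for $k$. Otherwise choose a point $x$ whose track meets $\gamma$, taking an endpoint of $\gamma$ outside $Z$ if there is one. We \emph{assign} $\gamma$ to the part $C_j$ containing $x$. Both endpoints of $\gamma$ then lie in $Z \cup C_j$.

Fix $j$. We claim that $G^j_t \circ \gamma$ is a continuation for $k$ whenever $\gamma$ is assigned to $C_j$ and is small enough. The interior of this path misses $Z \cup k_t(C_j)$. By \eqref{eq:separated}, it is enough to show that its interior points are at $\rho$-distance less than $r$ from $k_t(x)$. If $x$ is an endpoint of $\gamma$, this follows from uniform continuity of $G^j$ on compact sets. If not, $\gamma$ has an endpoint $z \in Z$, and the track of $x$ passes close to $z$. By compactness and injectivity $x$ is close to $z$, and hence so is its whole track. The set swept out by the arcs $G^j_t(\gamma((0,1)))$ is also close to $z$. Together with the track, it forms a path connected subset of $\complex \sm Z$ of diameter less than $r$. This proves the claim.

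The diameters of these continuations tend to $0$ with $\diam\gamma$. So if there are finitely many parts, then $k$ is $\eps$-tame for every $\eps$. By Theorem~\ref{thm:main1} it extends, and hence so does $h$. This proves (1).

For (2), choose $0 < a \leq r/3$ so small that, for all $j$ and $t$, the image under $H_t$ of the closed Euclidean $3a$-neighborhood of $k_t(C_j)$ has diameter less than $\eps$. The points whose tracks have diameter at least $a$ form a compact subset of $\complex \sm Z$, so they lie in finitely many parts. For crosscuts assigned to these parts we use the claim above.

Let $C_j$ be any other part, and put
\[ N = \{ z \notin Z : \rho(z,C_j) < 2a \} .\]
This open set contains the tracks of all points of $C_j$. Each point of $N$ is at $\rho$-distance less than $3a$ from $k_t(C_j)$ for every $t$. So by \eqref{eq:separated} it lies on no track of another part.

Let $D$ be a closed round disk containing $Z \cup \overline{N}$, and put $B = D \sm (Z \cup N)$. The sets $C_j$ and $B$ form a splitting of the compactum $Z \cup C_j \cup B$ over $Z$. By (1), the isotopy which equals $k$ on $C_j$ and fixes $Z \cup B$ has an extension $G$. Since $G$ fixes $\partial N$, we have $G_t(N) \subset N$. If $\gamma$ is assigned to $C_j$ and $\diam\gamma < a$, then its interior lies in $N$. Hence $G_t \circ \gamma$ is a continuation for $k$ within $\overline{N}$, and $H_t \circ G_t \circ \gamma$ is a continuation for $h$ of diameter less than $\eps$. As $a$ does not depend on $j$, this proves (2).
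\end{proof}

\subsection{Clusters}

We need two classical facts of plane topology.
\begin{itemize}
\item Each component of a compactum is enclosed by simple closed curves which miss the compactum and lie arbitrarily close to the component (Zoretti's theorem, see \cite[Chapter VI]{Whyburn}).
\item If a compactum separates two points of the plane, then so does one of its components \cite[\S 57]{Kuratowski}.
\end{itemize}

A \emph{$\delta$-cluster} of $X$ is a class of the equivalence relation on $X \sm X^\delta$ generated by $\rho_{X^\delta}(x,y) < \delta$. Each $\delta$-cluster is a union of components of $X$, and the $\delta$-clusters form a splitting of $X$ over $X^\delta$.

\begin{lem}
\label{lem:clusters}
Let $X$ be a compactum.
\begin{enumerate}
\item Each path $P$ missing $X^\delta$ lies in an island of diameter less than $\diam P + 3\delta$.
\item If $X$ satisfies \textup{(a)}, then the diameters of the $\delta$-clusters tend to $0$ uniformly as $\delta \to 0$.
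\item Let $C$ be a $\delta$-cluster and put $Y = X^\delta \cup C$. Each island of $Y$ which meets $Y$ and has diameter less than $\delta$ is an island of $X$. In particular, if $X$ satisfies \textup{(a)}, then so does $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A component of $X$ which misses $P$ has an open and closed neighborhood in $X$ which misses $P$. So the component of $X \cup P$ containing $P$ is the union of $P$ with the components of $X$ that meet it. Its diameter is at most $\diam P + 2\delta$. Now apply Zoretti's theorem.

(2) Let $x,y$ lie in one $\delta$-cluster. By (1) there is a finite sequence of islands of diameter less than $4\delta$, the first containing $x$ and the last containing $y$, in which consecutive members share a point of $X$. Take a shortest such sequence. If the part of $X$ in one member were contained in a neighboring member, the former could be omitted. So the sequence is a chain, and (a) bounds $|x-y|$.

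(3) Such an island $E$ contains each component of $Y$ that it meets. Hence it misses $X^\delta$ and contains a point of $C$. Since $E$ is path connected and $\diam E < \delta$, we get $E \cap X \subset C$. Thus $\partial E \cap X = \partial E \cap Y = \emptyset$.
\end{proof}

Say that a continuum \emph{encloses} the points of its bounded complementary domains. We first prove sufficiency when small components enclose no points of $X$.

\begin{prop}
\label{prop:unnested}
Let $X$ satisfy \textup{(a)} and \textup{(b)}. Suppose that for some $\eta > 0$, no component of $X$ of diameter less than $\eta$ encloses a point of $X$. Then every isotopy of $X$ extends.
\end{prop}

\begin{proof}
Suppose that $h$ does not extend. By Theorem~\ref{thm:main1}, it fails to be $\eps$-tame for some $\eps$. By Lemma~\ref{lem:clusters}(2), for all small $\delta$ we have $\diam h_t(C) \leq \eps/2$ for every $\delta$-cluster $C$ and every $t$. The restriction of $h$ to $X^\delta$ extends by Theorem~\ref{thm:large}. So by Lemma~\ref{lem:patch}(2), there is a $\delta$-cluster $C$ such that the restriction of $h$ to $X^\delta \cup C$ does not extend.

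This step used only (a), so by Lemma~\ref{lem:clusters}(3) it can be repeated. Put $Y_0 = X$ and $\delta_0 = \eta$. For $n \geq 1$ we obtain a number $\delta_n > 0$ and a $\delta_n$-cluster $C_n$ of $Y_{n-1}$ such that
\[ \diam C_n + 5\delta_n < \min\{\delta_{n-1}, 1/n\} \]
and such that the restriction of $h$ to $Y_n = (Y_{n-1})^{\delta_n} \cup C_n$ does not extend. Note that $C_{n+1} \subset C_n$. By Corollary~\ref{cor:large}, each $C_n$ contains infinitely many components of $X$. Choose points $x_n \in C_n$ lying in pairwise distinct components.

The points $x_n,x_{n+1} \in C_n$ are joined by a path which misses $(Y_{n-1})^{\delta_n}$ and has diameter at most $\diam C_n + 2\delta_n$. By Lemma~\ref{lem:clusters}(1), they lie in an island $E_n$ of $Y_{n-1}$ of diameter less than $\min\{\delta_{n-1},1/n\}$. By repeated use of Lemma~\ref{lem:clusters}(3), $E_n$ is an island of $X$.

We now shrink $E_n$ so as to exclude $x_{n+2}$ and, if $n > 1$, also $x_{n-1}$. Suppose that one of these points lies in $E_n$, and let $K$ be its component. All components of $X$ in $E_n$ have diameter less than $\eta$. In particular $K$ encloses neither $x_n$ nor $x_{n+1}$. So Zoretti's theorem gives an island $D$ in the interior of $E_n$ which contains $K$ and misses these two points. No component of the compactum $X \cap (E_n \sm D)$ encloses $K$, so this compactum does not separate $D$ from $\partial E_n$. Hence $\partial D$ is joined to $\partial E_n$ by an arc in the annulus between them which misses $X$. Removing a thin neighborhood of $D$ and of this arc from $E_n$ leaves an island which contains $x_n$ and $x_{n+1}$ and misses $K$.

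After these changes, the points $x_n$, $x_{n+1}$ and $x_{n+2}$ show that $E_n$ and $E_{n+1}$ overlap. This contradicts (b).
\end{proof}

\subsection{The general case}

Let $X$ satisfy (a) and (b), and let $h$ be an isotopy of $X$. For $\eta > 0$, let $\Omega_\eta$ be the union of the components of $\complex \sm X$ of diameter at least $\eta$, including the unbounded one. Put $B_\eta = \partial\Omega_\eta$. This is a compact subset of $X$ which contains the boundary of each of these components.

We check that Proposition~\ref{prop:unnested} applies to $B_\eta$. If a component of $B_\eta$ encloses a point of $B_\eta$, then it encloses a whole component of $\Omega_\eta$, so its diameter is at least $\eta$. Next let $E$ be an island of $B_\eta$ which meets $B_\eta$ and has diameter less than $\eta$. It meets some component $U$ of $\Omega_\eta$, and cannot contain it. So $\partial E$ meets $U$ and misses $\partial U$, which gives $\partial E \subset U$. Thus $E$ is an island of $X$. It follows that $B_\eta$ inherits (a) and (b).

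Hence $h|_{B_\eta}$ has an extension $G^\eta$. For $x \in X \sm B_\eta$, the path $t \mapsto (G^\eta_t)^{-1} h_t(x)$ starts outside $\Omega_\eta$ and misses its boundary. Therefore $G^\eta_t(\Omega_\eta) \cap X_t = \emptyset$, and $G^\eta_t \circ \gamma$ is a continuation of each crosscut $\gamma$ of $X$ whose interior lies in $\Omega_\eta$.

Given $\eps > 0$, choose $\eta$ so that every $h_t$ takes subsets of $X$ of diameter less than $\eta$ to sets of diameter less than $\eps$. By uniform continuity of $G^\eta$ on compact sets, all sufficiently small crosscuts in $\Omega_\eta$ have continuations of diameter less than $\eps$. A crosscut $\gamma$ not in $\Omega_\eta$ has its interior in a component $U$ of $\complex \sm X$ of some diameter $\eta' < \eta$. Then $G^{\eta'}_t \circ \gamma$ is a continuation, and its diameter is at most
\[ \diam G^{\eta'}_t(\overline{U}) = \diam h_t(\partial U) < \eps .\]
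So $h$ is $\eps$-tame for every $\eps$, and it extends by Theorem~\ref{thm:main1}. Theorem~\ref{thm:main2} is proved.

\end{document}
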